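\documentclass[nofootinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{The spin structure function $g_1$ at arbitrary $x$: agreement of the dipole and infrared evolution equations, and total resummation in the $\overline{\rm MS}$ scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double logarithms of $x$ in $g_1$ have been summed with Infrared Evolution Equations (IREE) and with evolution equations for polarized dipoles. The two results disagree from four loops on, and neither is in the $\overline{\rm MS}$ scheme. We show that the dipole equations omit eikonal gluons which are softer than another emitted parton but live longer. We restore these gluons and solve the corrected equations. At large $N$ and $n_f$ the solution coincides with the IREE result to all orders, for any ratio $n_f/N$. We then continue the IREE to $D$ dimensions and obtain the double logarithms of the singlet $\overline{\rm MS}$ splitting and coefficient functions to all orders, at finite $N$ and $n_f$. The series converge for all $0<x<1$. We give the four-loop terms explicitly and combine the resummation with the NNLO DGLAP results into expressions for $g_1$ at large $Q^2$ and arbitrary $x$.
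\end{abstract}

\maketitle

\section{Introduction}

The structure function $g_1(x,Q^2)$ describes Deep Inelastic Scattering of longitudinally polarized leptons and hadrons. At large $Q^2$ it is a convolution of coefficient functions with parton densities obeying the DGLAP equations. In the region \textbf{A}, where $x\sim1$, a few orders in $\alpha_s$ are sufficient. In the region \textbf{B}, where $x\ll1$, the double-logarithmic (DL) terms $[\alpha_s\ln^2(1/x)]^n$ have to be summed. This was first done by Bartels, Ermolaev and Ryskin (BER)~\cite{ber} with the Infrared Evolution Equations (IREE) of Kirschner and Lipatov~\cite{kl}.

Ermolaev, Greco and Troyan~\cite{egt} added running coupling effects and combined the resummation with the NLO DGLAP results, obtaining expressions for $g_1$ in both regions. These expressions do not contain the complete $\overline{\rm MS}$ double logarithms, for two reasons. The color octet amplitudes are replaced there by their Born values, which changes the DL terms from three loops on. Besides, the resummed terms are defined with a cut-off on transverse momenta, whereas the DGLAP terms are defined in the $\overline{\rm MS}$ scheme. Each point leads to a problem which has remained open.

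The first problem is to decide what the exact DL result is. Kovchegov, Pitonyak and Sievert~\cite{kps} derived evolution equations for polarized color dipoles, which were later revised in Refs.~\cite{ctt,bkl}. They close at a large number of colors $N$, with $n_f/N$ fixed. Borden and Kovchegov solved them~\cite{bk1,bk2} and found a disagreement with BER. With $\bar\alpha=\alpha_sN/2\pi$ and $n_f=0$, the four-loop anomalous dimension and the intercept are
\begin{equation}\label{conflict}
\text{dipoles:}\quad 496\,\frac{\bar\alpha^4}{\omega^7},\quad 3.66074\sqrt{\bar\alpha}\,;
\qquad
\text{BER:}\quad 504\,\frac{\bar\alpha^4}{\omega^7},\quad 3.66394\sqrt{\bar\alpha}\,.
\end{equation}
Ref.~\cite{bk1} suggested the treatment of hard non-ladder gluons in the IREE as a possible cause. The question is described as undecided in the recent Ref.~\cite{apm}.

The second problem is the scheme. Bl\"umlein and Vogt~\cite{bv} used the IREE to predict the small-$x$ splitting functions. The three-loop calculation~\cite{mvv} confirmed the diagonal entries, but showed that the off-diagonal predictions apply to physical evolution kernels and not to the $\overline{\rm MS}$ functions. For unpolarized scattering, $\overline{\rm MS}$ double logarithms were summed in Refs.~\cite{vogt,dkmv} from the form of the $D$-dimensional cross sections. That method does not cover the $x^0$ terms of the odd-moment quantities~\cite{mv}, which are the ones needed for $g_1$.

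In the present paper we solve both problems in the double-logarithmic approximation (DLA). We use two ideas from the theory of unpolarized scattering. One is to order emissions by their lifetimes~\cite{life}. The other is to reach the $\overline{\rm MS}$ scheme by solving a small-$x$ equation in $D$ dimensions~\cite{ch}. The work closest to the second half of our paper is that of Minamiguchi~\cite{min}. Using the IREE and an assumption about the terms of first order in $D-4$, he obtained the leading logarithms of the $\overline{\rm MS}$ coefficient function of $F_3$. We therefore claim no priority for the non-singlet coefficient function. The singlet case involves non-commuting matrices and requires all orders in $D-4$.

The paper is organized as follows. Sect.~II fixes the notation and states the BER equations. In Sect.~III we find the contribution missing from the dipole equations, and in Sect.~IV we solve the corrected equations. The IREE in $D$ dimensions are composed in Sect.~V and solved in Sect.~VI. Sect.~VII contains the comparison with fixed orders and the four-loop predictions. The expressions for $g_1$ at arbitrary $x$ are given in Sect.~VIII, and Sect.~IX is the summary.

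\section{DGLAP and IREE expressions for $g_1$}

We denote $a=\alpha_s/2\pi$, $w=2pq=Q^2/x$ and $\xi=\ln(1/x)$. The singlet $g_1$ is
\begin{equation}\label{g1}
g_1^S=\frac{\langle e_q^2\rangle}{2}\int\frac{d\omega}{2\pi i}\,x^{-\omega}\,C(\omega,a)f(\omega,Q^2),
\qquad
\frac{\partial f}{\partial\ln Q^2}=\gamma(\omega,a)f ,
\end{equation}
where $f=(\Delta\Sigma,\Delta G)^T$, $C=(C_q,C_g)$, and $\gamma$ is a $2\times2$ matrix. In the Born approximation $C$ equals $e\equiv(1,0)$. The DL terms are $a^n/\omega^{2n-1}$ in $\gamma$ and $a^n/\omega^{2n}$ in $C$.

The IREE involve two matrices of forward parton amplitudes: the color singlet $F_0$ with negative signature and the color octet $F_8$ with positive signature. For $h=F_0/8\pi^2$ and $v=F_8/8\pi^2$ the equations read~\cite{ber,bv}
\begin{eqnarray}
\omega h&=&aM_0-\frac{4a}{\omega}\,vG_0+h^2,\label{berh}\\
\omega v&=&aM_8+aC_A\,\partial_\omega v+v^2,\label{berv}
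\end{eqnarray}
with
\begin{equation}\label{mat}
M_0=\begin{pmatrix}C_F&-n_f\\2C_F&4C_A\end{pmatrix},\quad
M_8=\begin{pmatrix}C_F-C_A/2&-n_f/2\\C_A&2C_A\end{pmatrix},\quad
G_0=\begin{pmatrix}C_F&0\\0&C_A\end{pmatrix}.
\end{equation}
In each equation the first term is the Born amplitude. The second comes from the softest gluon attached to the external lines, and the third from the softest $t$-channel pair of partons. In the cut-off scheme one has $\gamma=h$ and $C=e\,\omega(\omega-h)^{-1}$. The non-singlet case is obtained by keeping only the $qq$ entries of Eq.~(\ref{mat}).

Unless stated otherwise, all equations below are identities between power series in the coupling. In this sense Eqs.~(\ref{berh},\ref{berv}) have exactly one solution vanishing at $a=0$.

\section{Ordering of emissions in the dipole evolution}

\subsection{The dipole equations}

Consider a parton with momentum fraction $z$, emitted at a transverse distance $x_\perp$. We describe it by
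\begin{equation}
t=\ln\frac{1}{x_\perp^2\mu^2},\qquad \eta=\ln\frac{zw}{\mu^2},\qquad \zeta=\eta-t ,
\end{equation}
where $\mu$ is the infrared cut-off. The variable $\zeta$ is the logarithm of its lifetime.

A polarized dipole amplitude depends on the size $t$ of the dipole and on the upper bounds $\zeta$ and $\eta$ for further emissions. We write it as $\Gamma(t,u)$, with $u=\eta-\zeta\ge t$, and do not show the argument $\zeta$. The amplitudes $\overline\Gamma,\widetilde\Gamma,Q,\widetilde G$ of Ref.~\cite{bk2} are called here $\Gamma_q,\Gamma_g,G_q,G_g$, so that $G_i(t)=\Gamma_i(t,t)$. There are two more functions, $G_2(t)$ and $\widetilde Q(t)$. We take constant inhomogeneous terms, in which case the amplitude $\Gamma_2(t,u)$ equals $G_2(t)$ by Eq.~(14) of Ref.~\cite{bk2}.

Let us differentiate the published equations, Eqs.~(8) of Ref.~\cite{bk2}, with respect to $\zeta$ at fixed $\eta$. With $r=n_f/N$ and ${\cal D}=\bar\alpha^{-1}(\partial_\zeta-\partial_u)$, they become
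\begin{eqnarray}
{\cal D}\Gamma_q&=&E[\Gamma_q]+2\int_t^u dt'\big[G_g(t')+\Gamma_g(t,t')+G_2(t')+G_2(t)\big]
+\frac12\int_0^u dt'\,[G_q+2G_2](t'),\nonumber\\
{\cal D}\Gamma_g&=&E[\Gamma_g]+2\int_t^u dt'\big[G_g(t')+\Gamma_g(t,t')+G_2(t')+G_2(t)\big]\nonumber\\
&&-\frac r4\int_t^u dt'\big[\Gamma_q(t,t')+2G_2(t)+2\widetilde Q(t')\big]
-\frac r4\int_0^t dt'\,[G_q+2G_2](t'),\nonumber\\
{\cal D}G_2&=&2\int_0^t dt'\,[G_g+2G_2](t'),\qquad
{\cal D}\widetilde Q=-\int_0^t dt'\,[G_q+2G_2](t').\label{dip}
\end{eqnarray}
The inhomogeneous terms are the initial values at $\zeta=0$.

The term $E$ comes from the ordinary dipole kernel and describes the emission of an unpolarized eikonal gluon~\cite{kps,ctt}. In the published equations it is
\begin{equation}\label{eold}
E_{old}[\Gamma]=\int_t^u dt'\,\big[\Gamma(t',t')-\Gamma(t,t')\big],
\end{equation}
where the first term is real and the second is virtual. All other terms in Eq.~(\ref{dip}) describe the emission of a soft parton which becomes the new polarized line.

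The parton densities are given by Eqs.~(11) of Ref.~\cite{bk2}:
\begin{equation}\label{pdf}
f=\frac{4N}{\alpha_s\pi^2}\,Y\Big|_{t=\ln(Q^2/\mu^2),\ \zeta=\xi}\,,\qquad
Y=\Big(\frac r4\,\widetilde Q,\ \frac12G_2\Big)^T .
\end{equation}

\subsection{Contribution of soft long-lived gluons}

In both terms of Eq.~(\ref{eold}) the second argument is $t'$. Thus every parton emitted after the eikonal gluon is required to be softer than that gluon. We now show that QCD imposes no such requirement.

Let the polarized line have the fraction $z$. Let it emit an eikonal gluon $(z_1,k_1)$ and another parton $(z_2,k_2)$, where $k_i$ are the transverse momenta. The lifetimes are $\tau_i\propto z_i/k_i^2$. Consider the region
\begin{equation}\label{region}
z_1\ll z_2\ll z,\qquad \tau_1\gg\tau_2 ,
\end{equation}
with both partons emitted at distances much smaller than the dipole size. The published equations exclude this region in either order of emission. If gluon 1 comes first, the ordering in $z$ is violated, and if parton 2 comes first, the ordering in $\tau$ is violated. Note that here
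\begin{equation}
\frac{k_1}{k_2}=\Big(\frac{z_1\tau_2}{z_2\tau_1}\Big)^{1/2}\ll1 .
\end{equation}
Four kinds of graphs contribute to the light-cone wave function~\cite{lb} of the two partons.

\textbf{(i)} The line emits gluon 1 and then parton 2. The energy denominators are $1/\tau_1$ and $1/\tau_1+1/\tau_2\approx1/\tau_2$. The second vertex depends on $z_2/(z-z_1)\approx z_2/z$ and on the relative momentum $k_2+(z_2/z)k_1\approx k_2$. The graph is therefore the product of two single-emission wave functions, and the ratio $z_1/z_2$ does not enter it.

\textbf{(ii)} The line emits parton 2 and then gluon 1. Both denominators are now $1/\tau_2$. Relative to (i), the graph is at most of order $\tau_2/\tau_1+k_1/k_2$, where the second term bounds the effect of the recoil.

\textbf{(iii)} Parton 2 emits gluon 1. The denominators are as in (ii), and $k_1$ in the vertex is replaced by $k_1-(z_1/z_2)k_2$. The relative size is at most of order
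$$
\frac{\tau_2}{\tau_1}\Big(1+\frac{z_1k_2}{z_2k_1}\Big)=\frac{\tau_2}{\tau_1}+\frac{k_1}{k_2}.
$$

\textbf{(iv)} Instantaneous graphs have the single denominator $1/\tau_2$. They contain $1/k_2$ in place of the factor $1/k_1$ of (i), so their relative size is $k_1/k_2$.

Only graph (i) survives, and it has the same logarithmic form as at $z_2\ll z_1$. If gluon 1 is virtual, it is emitted and absorbed at times $\sim\tau_1$ from the target. It then multiplies the amplitude of the faster process by a factor which does not depend on $z_2$. The real and virtual terms do not cancel, because they leave the polarized line in dipoles of different sizes.

Hence the region (\ref{region}) contributes in DLA. It is harmless in unpolarized evolution, where the short-distance emission of parton 2 cancels between real and virtual graphs. In Eq.~(\ref{dip}) the short-distance kernel does not vanish.

\subsection{Composing the corrected equations}

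In DLA all lifetimes are strongly ordered, so ordering the emissions by lifetime counts every configuration once. According to (i), each step is described by the single-emission kernel, under the sole condition that the new parton is softer than the line which emits it. There are two cases.

For $t'<t$ the condition is automatic, because both lines of the dipole have $\eta\ge\zeta+t>\zeta+t'$. For $t'>t$ the emitter is the polarized line, since emission near the unpolarized line cancels between real and virtual graphs.

So the bound $\eta=\zeta+u$ must be the momentum of the polarized line. When a soft polarized parton is emitted, it becomes that line and $u$ changes to $t'$, as in Eq.~(\ref{dip}). When an eikonal gluon is emitted, the polarized line keeps its momentum and $u$ does not change. Eq.~(\ref{eold}) should therefore be replaced by
\begin{equation}\label{enew}
E[\Gamma]=\int_t^u dt'\,\big[\Gamma(t',u)-\Gamma(t,u)\big].
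\end{equation}
The correction concerns only the argument $u$. The functions $G_2$ and $\widetilde Q$ do not depend on $u$, so their equations stay as they are.

As a check, let us keep only the virtual term of $E$ and put $\Gamma=1$ at $\zeta=0$. Eq.~(\ref{enew}) gives $\Gamma=\exp\{-\bar\alpha[(u-t)\zeta+\zeta^2/2]\}$, which is the Sudakov exponential expected for virtual soft gluons. At $u=t$ its second-order term is $\bar\alpha^2\zeta^4/8$. Eq.~(\ref{eold}) gives $\bar\alpha^2\zeta^4/12$ instead, so it violates the exponentiation.

\section{Solution to the dipole equations}

\subsection{Reduction to a matrix equation}

We introduce
\begin{equation}
\chi(t,u)=\Big(-\frac r4\,[\Gamma_q(t,u)+2G_2(t)],\ \ \Gamma_g(t,u)+2G_2(t)\Big)^T,\qquad X(t)=\chi(t,t).
\end{equation}
Both versions of $E$ give $E[G_2]=\int_t^u dt'[G_2(t')-G_2(t)]$. We add twice the equation for $G_2$ to each of the first two equations in (\ref{dip}) and write $\int_0^t=\int_0^u-\int_t^u$. This leads to
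\begin{eqnarray}
{\cal D}\chi&=&E[\chi]+P\int_t^u dt'\big[\chi(t,t')-X(t')-4{\cal G}Y(t')\big]+m\int_0^u dt'X(t'),\nonumber\\
{\cal D}Y&=&\int_0^t dt'X(t'),\label{vec}
\end{eqnarray}
where
\begin{equation}
m=\begin{pmatrix}1/2&-r\\1&4\end{pmatrix},\qquad
P=\begin{pmatrix}0&-r/2\\1&2\end{pmatrix},\qquad
{\cal G}=\begin{pmatrix}1/2&0\\0&1\end{pmatrix}.
\end{equation}
These are the large-$N$ limits of $M_0/N$, $M_8/N$ and $G_0/N$.

To extract the anomalous dimension we choose $Y=Y_0$ and $\chi=mY_0$ at $\zeta=0$, with an arbitrary constant vector $Y_0$. Iteration of Eq.~(\ref{vec}) gives a unique solution, polynomial in $t,u,\zeta$ at each order. After the Laplace transform from $\zeta$ to $\omega$, we look for it in the form
\begin{equation}\label{ansatz}
\omega Y=e^{ht}Y_0,\qquad \bar\alpha X=h\,e^{ht}Y_0,\qquad
\bar\alpha\chi=\varphi(L)\,e^{ht}Y_0,\qquad L=u-t ,
\end{equation}
with unknown matrices $h$ and $\varphi$ of order $\bar\alpha$. The second equation in (\ref{vec}) is satisfied identically. By Eq.~(\ref{pdf}), $h$ is the anomalous dimension of $f$. The definition of $X$ requires the matching condition
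\begin{equation}\label{match}
\varphi(0)=h .
\end{equation}

\subsection{Solution with the corrected eikonal term}

With Eq.~(\ref{enew}), the first equation in (\ref{vec}) becomes
\begin{eqnarray}
(\omega-\partial_L)\varphi&=&\bar\alpha\int_0^L dL'\varphi(L')e^{h(L-L')}-\bar\alpha L\varphi\nonumber\\
&&+\,\bar\alpha P\int_0^L dL'\Big[\varphi(L')-\Big(h+\frac{4\bar\alpha{\cal G}}{\omega}\Big)e^{hL'}\Big]+\bar\alpha m\,e^{hL}.\label{phi}
\end{eqnarray}
The operator $\omega-\partial_L$ is invertible on polynomials, so Eq.~(\ref{phi}) determines $\varphi$ for any $h$. It remains to impose Eq.~(\ref{match}).

Let $\hat\varphi(\lambda)$ be the Laplace transform of $\varphi$ in $L$, and let $\psi=\hat\varphi\cdot(\lambda-h)$. We transform Eq.~(\ref{phi}) and multiply it by $\lambda-h$ from the right. The real and virtual eikonal terms combine into a derivative:
\begin{equation}\label{psi}
\Big(\bar\alpha\,\partial_\lambda+\lambda-\omega+\frac{\bar\alpha P}{\lambda}\Big)\psi
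=\varphi(0)(\lambda-h)-\bar\alpha m+\frac{\bar\alpha P}{\lambda}\Big(h+\frac{4\bar\alpha{\cal G}}{\omega}\Big).
\end{equation}
Now we define the average
\begin{equation}
\langle F\rangle=\exp\Big(-\frac{\bar\alpha}{2}\,\partial_\lambda^2\Big)F(\lambda)\Big|_{\lambda=\omega}.
\end{equation}
Commuting $\lambda$ through the exponential gives
\begin{equation}\label{parts}
\langle(\bar\alpha\,\partial_\lambda+\lambda-\omega)F\rangle=0 .
\end{equation}
Put $H(\omega)=\langle\lambda^P\rangle$ and $v=\bar\alpha H^{-1}H'$. These matrices are functions of $P$ and commute with each other. Eq.~(\ref{parts}) with $F=P\lambda^{P-1}$ reads $\bar\alpha H''-\omega H'+PH=0$. It is equivalent to
\begin{equation}\label{vdip}
\omega v=\bar\alpha P+\bar\alpha v'+v^2 ,
\end{equation}
which is the octet IREE (\ref{berv}). The definition of $v$, and Eq.~(\ref{parts}) with $F=\lambda^P$, give
\begin{equation}\label{moments}
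\bar\alpha P\langle\lambda^{P-1}\rangle=Hv,\qquad \langle\lambda^{P+1}\rangle=H(\omega-v).
\end{equation}

Let us multiply Eq.~(\ref{psi}) by $\lambda^P$ from the left. Its left-hand side becomes $(\bar\alpha\partial_\lambda+\lambda-\omega)(\lambda^P\psi)$, whose average vanishes. Averaging the right-hand side with Eq.~(\ref{moments}) and writing $\varphi(0)=h+\Delta$, we obtain
\begin{equation}
\Big[\omega h-h^2-\bar\alpha m+\frac{4\bar\alpha}{\omega}\,v\,{\cal G}\Big]+(\omega-v)\Delta-\Delta h=0 .
\end{equation}
The linear map acting on $\Delta$ is $\omega+O(\bar\alpha)$, so it is invertible. Therefore Eq.~(\ref{match}) holds if and only if
\begin{equation}\label{hdip}
\omega h=\bar\alpha m-\frac{4\bar\alpha}{\omega}\,v\,{\cal G}+h^2 .
\end{equation}
This is the singlet IREE (\ref{berh}), and we arrive at our first result:

\emph{All four anomalous dimensions of the corrected dipole equations coincide with the large-$N$, large-$n_f$ limit of the BER ones, to all orders in $\alpha_s$ and for every $n_f/N$.}

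The IREE were not used in deriving Eq.~(\ref{enew}), and that equation has no adjustable parameter.

\subsection{Comparison with the published dipole solution}

The same steps with Eq.~(\ref{eold}) lead to an algebraic equation in place of Eq.~(\ref{psi}):
\begin{equation}
\Big(\lambda-\omega+\frac{\bar\alpha(P-1)}{\lambda}\Big)\psi
=\varphi(0)(\lambda-h)-\bar\alpha m+\frac{\bar\alpha}{\lambda}\Big[(P-1)h+\frac{4\bar\alpha P{\cal G}}{\omega}\Big].
\end{equation}
We place all powers of $\lambda$ on the left and substitute for $\lambda$ the matrix $\Lambda=\frac12\big[\omega+\sqrt{\omega^2-4\bar\alpha(P-1)}\,\big]$. The left-hand side vanishes. The matching condition then gives Eq.~(\ref{hdip}) again, but with $v$ replaced by
\begin{equation}\label{vold}
v_{old}=\bar\alpha P\Lambda^{-1}
=\frac{\bar\alpha P}{\omega}+\frac{\bar\alpha^2P(P-1)}{\omega^3}+\frac{2\bar\alpha^3P(P-1)^2}{\omega^5}+\dots
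\end{equation}
In Eq.~(\ref{vdip}) the first two terms are the same, while the third coefficient is $P(P-1)(2P-3)$. Hence
\begin{equation}\label{diff}
h-h_{old}=\frac{4\bar\alpha^4}{\omega^7}\,P(P-1){\cal G}+\dots
=\frac{\bar\alpha^4}{\omega^7}\begin{pmatrix}-r&-2r\\2&8-2r\end{pmatrix}+\dots
\end{equation}
This explains why the two approaches agreed through three loops. For gluons alone we have $P=2$, $m=4$, ${\cal G}=1$ and $H=\omega^2-\bar\alpha$, so that
\begin{equation}
h(\omega-h)=4\bar\alpha\,\frac{\omega^2-3\bar\alpha}{\omega^2-\bar\alpha},\qquad
h_{old}(\omega-h_{old})=4\bar\alpha\sqrt{1-4\bar\alpha/\omega^2}\,.
\end{equation}
The second formula is the result of Ref.~\cite{bk1}. Thus the whole discrepancy (\ref{conflict}), including $504-496=8$, comes from the region (\ref{region}). The corrected dipole intercept is the BER value $[(17+\sqrt{97})\bar\alpha/2]^{1/2}$.

There is also fixed-order evidence. In QCD the coefficient of $(\alpha_s/4\pi)^4\ln^6x$ in the non-singlet splitting function $P^-_{ns}$ is $0.99643$~\cite{gmsy}, and Ref.~\cite{mv} notes that this agrees with the IREE. Using Eq.~(\ref{vold}) with $P=(C_F-C_A/2)/C_A$ would give $0.80878$. The closed dipole equations make no claim about these color-suppressed terms, so this comparison tests only the form of the octet amplitude.

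\section{IREE in $D$ dimensions}

We return to finite $N$ and put $D=4+2\epsilon$. For $\epsilon>0$ the infrared cut-off can be removed. Each logarithmic integration then produces the inverse of a linear combination of $\omega$ and $\epsilon$. So DLA corresponds to the counting
\begin{equation}\label{count}
\omega\sim\epsilon\sim\sqrt a .
\end{equation}

The factorization of the softest gluon and of the softest pair, on which the IREE rest, follows from the strong ordering of transverse momenta and does not depend on $D$. The dimension enters the factorized loop in two ways. First, the spin algebra and the angular integration acquire factors $1+O(\epsilon)$. These are sub-leading by Eq.~(\ref{count}), and so is the difference between the Larin and the standard $\overline{\rm MS}$ treatment of $\gamma_5$~\cite{msv}. Second, the measure $dk_\perp^2/k_\perp^2$ acquires the factor $(k_\perp^2/Q^2)^\epsilon$, where we choose $Q$ as the renormalization scale. This factor must be kept.

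Let $\mu$ be the cut-off, and from now on let $t=\ln(\mu^2/Q^2)$. The amplitudes are Mellin integrals of $(w/\mu^2)^\omega F(\omega,t)$, so $-\mu^2\partial/\partial\mu^2$ acts on $F$ as $\omega-\partial_t$. The differentiation puts the softest loop at $k_\perp=\mu$, where the new factor is $e^{\epsilon t}$. The Born terms contain no loop. Therefore
\begin{eqnarray}
(\omega-\partial_t)F_0&=&g^2M_0+\frac{e^{\epsilon t}}{8\pi^2}\Big[F_0^2-\frac{4g^2}{\omega}F_8G_0\Big],\nonumber\\
(\omega-\partial_t)F_8&=&g^2M_8+\frac{e^{\epsilon t}}{8\pi^2}\Big[F_8^2+g^2C_A\,\partial_\omega F_8\Big].
\end{eqnarray}
We define $(h,v,a)=e^{\epsilon t}(F_0,F_8,g^2)/8\pi^2$. For dimensional reasons $h$ and $v$ depend on $t$ only through $a$. Thus $\partial_t=\epsilon\,a\partial_a$, and
\begin{eqnarray}
(\omega+\epsilon-\epsilon\,a\partial_a)\,h&=&aM_0-\frac{4a}{\omega}\,vG_0+h^2,\nonumber\\
(\omega+\epsilon-\epsilon\,a\partial_a)\,v&=&aM_8+aC_A\,\partial_\omega v+v^2.\label{dir}
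\end{eqnarray}

Now let $T$ be the row of the quark and gluon structure functions in the $\omega$-space, normalized to $e$ in the Born approximation. We treat it as in Refs.~\cite{ber,egt}. At $\mu\ge Q$ it does not depend on the photon virtuality. Its Mellin amplitude $\widetilde T$ with respect to $w/\mu^2$ obeys
\begin{equation}\label{tt}
(\omega-\epsilon\,a\partial_a)\widetilde T=\omega e+\widetilde Th .
\end{equation}
At $\mu<Q$ the Born term does not depend on $\mu$, and the Mellin amplitude with respect to $1/x$ obeys $-\partial_tT=Th$. We match the two at $\mu=Q$ and let $\mu\to0$. This gives the dimensionally regularized structure functions,
\begin{equation}\label{tu}
T=\widetilde T\,U,\qquad \epsilon\,a\partial_aU=hU,\qquad U|_{a=0}=1 ,
\end{equation}
where $a$ is now taken at the scale $Q$.

\section{Solution to the IREE in the $\overline{\rm MS}$ scheme}

For every quantity, the subscript $n$ will denote the coefficient of $a^n$. Eq.~(\ref{dir}) gives $v_1=M_8/\omega$ and $h_1=M_0/\omega$. For $n\ge2$ it gives
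\begin{eqnarray}
v_n&=&\frac{1}{\omega-(n-1)\epsilon}\Big[C_A\,\partial_\omega v_{n-1}+\sum_{k=1}^{n-1}v_kv_{n-k}\Big],\nonumber\\
h_n&=&\frac{1}{\omega-(n-1)\epsilon}\Big[-\frac4\omega\,v_{n-1}G_0+\sum_{k=1}^{n-1}h_kh_{n-k}\Big].\label{rec1}
\end{eqnarray}
These coefficients are regular at $\epsilon=0$. By Eq.~(\ref{tt}), so are those of $\widetilde T$. All collinear poles are thus contained in $U$.

The $\overline{\rm MS}$ scheme is defined by the factorization $U=RZ$, where $R$ is regular at $\epsilon=0$ and $Z-1$ consists of poles only. The factorization is unique, because at each order $R_n$ and $Z_n$ are the regular and the pole parts of $U_n-\sum_{k=1}^{n-1}R_kZ_{n-k}$. The anomalous dimension and the coefficient functions are defined by
\begin{equation}\label{def}
\epsilon\,a\partial_aZ=\gamma Z,\qquad C=\widetilde TR\,\big|_{\epsilon=0}.
\end{equation}
We have dropped the four-dimensional $\beta$-function here, since $a\ll\epsilon$ by Eq.~(\ref{count}).

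To construct the factorization, we look for a regular $R$ and an $\epsilon$-independent $\gamma$ such that
\begin{equation}\label{req}
\epsilon\,a\partial_aR+R\gamma=hR,\qquad R|_{a=0}=1 .
\end{equation}
At order $a^n$ this reads $n\epsilon R_n+\gamma_n=\Phi_n$, where $\Phi_n$ contains $R$ and $\gamma$ of lower orders only. The solution is
\begin{equation}\label{rec2}
\Phi_n(\epsilon)=h_n+\sum_{k=1}^{n-1}\big(h_{n-k}R_k-R_k\gamma_{n-k}\big),\qquad
\gamma_n=\Phi_n(0),\qquad R_n=\frac{\Phi_n(\epsilon)-\Phi_n(0)}{n\epsilon}.
\end{equation}
By induction all $R_n$ are regular. Eqs.~(\ref{tu},\ref{req}) show that $Z=R^{-1}U$ obeys $\epsilon\,a\partial_aZ=\gamma Z$, that is, $Z_n=(n\epsilon)^{-1}\sum_{k=1}^{n}\gamma_kZ_{n-k}$. So $Z-1$ consists of poles only, and this is the $\overline{\rm MS}$ factorization.

At $\epsilon=0$, Eqs.~(\ref{tt},\ref{def},\ref{req}) give
\begin{equation}\label{main}
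\gamma=R^{-1}hR,\qquad
C=e\,\frac{\omega}{\omega-h}\,R=eR\,\frac{\omega}{\omega-\gamma}.
\end{equation}
Hence the coefficients of $C=\sum a^nc_n$ are
\begin{equation}\label{rec3}
c_0=e,\qquad c_n=eR_n(0)+\frac1\omega\sum_{k=0}^{n-1}c_k\gamma_{n-k}.
\end{equation}
Separation into regular and pole parts preserves the total degree in $(\omega,\epsilon)$. The sub-leading terms dropped in Sect.~V have a higher degree, so they cannot affect the DL terms of $\gamma_n$ and $c_n$. We arrive at our second result:

\emph{Eqs.~(\ref{rec1},\ref{rec2},\ref{rec3}) give the double logarithms of the $\overline{\rm MS}$ anomalous dimensions and coefficient functions of $g_1$ to all orders, for arbitrary $N$ and $n_f$.}

Eq.~(\ref{main}) shows that $\gamma$ has the same eigenvalues as the BER matrix. In the non-singlet case all factors commute. Then $\gamma=h$ and $\ln R=\int_0^a(da'/a')\,\partial_\epsilon h$ at $\epsilon=0$, so the first order in $\epsilon$ is enough. In the singlet case each step of Eq.~(\ref{rec2}) uses one more order in $\epsilon$ of the earlier terms.

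\section{Comparison with fixed orders and four-loop predictions}

From now on $\gamma_n$ and $c_n$ stand for their values at $\omega=1$. They multiply $a^n\xi^{2n-2}/(2n-2)!$ in the splitting functions and $a^n\xi^{2n-1}/(2n-1)!$ in the coefficient functions. Let $K_n$ be the BER coefficients, i.e. the $h_n$ at $\epsilon=0$. In Appendix A we find $\gamma_1=M_0$, $\gamma_2=K_2$ and
\begin{equation}\label{comm}
\gamma_3=K_3+\frac12[M_0,K_2],\qquad
\gamma_4=K_4+[M_0,K_3]+\frac16\big[M_0,[M_0,K_2]\big].
\end{equation}
In all formulae below, the non-singlet result is the $qq$ (or $q$) entry at $n_f=0$.

\subsection{Two and three loops}

The entries of $\gamma_3$ are
\begin{eqnarray}
\gamma_3^{qq}&=&-10C_F^3+12C_F^2C_A-3C_FC_A^2-n_f(8C_F^2+6C_FC_A),\nonumber\\
\gamma_3^{qg}&=&-n_f\,(15C_A^2+4C_FC_A-4C_Fn_f),\nonumber\\
\gamma_3^{gq}&=&2C_F(15C_A^2+8C_FC_A-4C_F^2-4C_Fn_f),\nonumber\\
\gamma_3^{gg}&=&56C_A^3+n_f(2C_A^2-24C_FC_A-4C_F^2).
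\end{eqnarray}
The coefficient of $(\alpha_s/4\pi)^3\ln^4x$ is $\gamma_3/3$, and it agrees with Ref.~\cite{mvv}. For instance, the $gq$ entry found there is
$$
10C_FC_A^2+\tfrac{16}3C_F^2C_A-\tfrac83C_F^3-\tfrac83n_fC_F^2 .
$$
The commutator in Eq.~(\ref{comm}) is thus the difference between the three-loop result and the prediction of Ref.~\cite{bv}. The Born approximation for the octet, used in Ref.~\cite{egt}, would give $64C_A^3$ instead of $56C_A^3$.

For the coefficient functions we obtain $c_1=(C_F,-n_f)$ and
\begin{eqnarray}
c_2^q&=&-\tfrac72C_F^2+3C_FC_A-5C_Fn_f,\qquad c_2^g=-n_f\big(\tfrac52C_F+7C_A\big),\nonumber\\
c_3^q&=&-\tfrac{53}2C_F^3+29C_F^2C_A-6C_FC_A^2-30n_fC_F(C_F+C_A),\nonumber\\
c_3^g&=&-n_f\big(66C_A^2+\tfrac{73}3C_FC_A-\tfrac{23}6C_F^2-15C_Fn_f\big).
\end{eqnarray}
In powers of $\alpha_s/4\pi$ these give $-\frac23c_2\ln^3x$ and $-\frac1{15}c_3\ln^5x$. The two-loop terms agree with Ref.~\cite{zvn}. The non-singlet part of $c_3^q$ agrees with the odd-moment coefficient function of $F_3$~\cite{f3} without its $d^{abc}d_{abc}$ part, which belongs to the $C$-odd valence density. The full three-loop coefficient functions of $g_1$ were calculated in Ref.~\cite{bmss}; we have not compared the $n_f$ terms of $c_3$ with them.

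\subsection{Four loops}

Our predictions for the $\overline{\rm MS}$ anomalous dimensions are
\begin{eqnarray}
\gamma_4^{qq}&=&-19C_F^4+44C_F^3C_A-40C_F^2C_A^2+12C_FC_A^3\nonumber\\
&&+\,n_f\big(\tfrac{14}3C_F^3-\tfrac{140}3C_F^2C_A-74C_FC_A^2\big)+20C_F^2n_f^2,\nonumber\\
\gamma_4^{qg}&=&-n_f\big[124C_A^3+\tfrac{152}3C_FC_A^2+\tfrac23C_F^2C_A-\tfrac{19}3C_F^3
+n_f(6C_A^2-56C_FC_A-20C_F^2)\big],\nonumber\\
\gamma_4^{gq}&=&2C_F\big[132C_A^3+\tfrac{188}3C_FC_A^2-\tfrac{10}3C_F^2C_A-\tfrac{67}3C_F^3
+n_f(2C_A^2-52C_FC_A-20C_F^2)\big],\nonumber\\
\gamma_4^{gg}&=&504C_A^4+n_f\big(20C_A^3-288C_FC_A^2-\tfrac{184}3C_F^2C_A+\tfrac{10}3C_F^3\big)+20C_F^2n_f^2.\label{g4}
\end{eqnarray}
The coefficient of $(\alpha_s/4\pi)^4\ln^6x$ is $\gamma_4/45$. The first line reproduces the non-singlet result of Ref.~\cite{gmsy}, as given in Eq.~(3.16) of Ref.~\cite{mv}.

A new feature appears at this order: the diagonal entries also differ from the BER ones. Indeed,
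\begin{equation}
\gamma_4^{qq}-K_4^{qq}=K_4^{gg}-\gamma_4^{gg}=\tfrac83\,n_fC_F^2(C_F-C_A).
\end{equation}
A direct four-loop calculation should therefore be compared with Eq.~(\ref{g4}), even for the diagonal entries.

The four-loop coefficient functions contain $-(\alpha_s/4\pi)^4\,c_4\ln^7x/315$, with
\begin{eqnarray}
c_4^q&=&-\tfrac{597}8C_F^4+\tfrac{275}2C_F^3C_A-\tfrac{211}2C_F^2C_A^2+\tfrac{123}4C_FC_A^3\nonumber\\
&&+\,n_f\big(\tfrac74C_F^3-252C_F^2C_A-\tfrac{749}2C_FC_A^2\big)+\tfrac{195}2C_F^2n_f^2,\nonumber\\
c_4^g&=&-n_f\big[\tfrac{8255}{12}C_A^3+\tfrac{1561}6C_FC_A^2+\tfrac{109}6C_F^2C_A-\tfrac{429}8C_F^3\nonumber\\
&&\qquad+\,n_f\big(\tfrac{91}6C_A^2-\tfrac{1651}6C_FC_A-\tfrac{195}2C_F^2\big)\big].\label{c4}
\end{eqnarray}
At $n_f=0$ and $C_A=2C_F$ the ratios $c_n^q/C_F^n$ become $1,\frac52,\frac{15}2,\frac{195}8$. These are the coefficients of the known planar result $(1-4aC_F/\omega^2)^{-1/4}$~\cite{dkmv}.

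\section{Description of $g_1$ in the unified region $\textbf{A}\oplus\textbf{B}$}

The resummed terms are now in the same scheme as the fixed-order ones, so they can be combined by the additive prescription of Ref.~\cite{egt}. Let $\Delta P^{NNLO}$ be the complete splitting matrix through three loops~\cite{mvv}, and $C^{NNLO}$ the complete coefficient functions through two loops~\cite{zvn}. We define
\begin{eqnarray}
\Delta P_{comb}(x)&=&\Delta P^{NNLO}(x)+(1-\partial_\xi)\sum_{n\ge4}a^n\gamma_n\,\frac{\xi^{2n-2}}{(2n-2)!},\nonumber\\
C_{comb}(x)&=&C^{NNLO}(x)+(1-\partial_\xi)\sum_{n\ge3}a^nc_n\,\frac{\xi^{2n-1}}{(2n-1)!}.\label{comb}
\end{eqnarray}
In Appendix B we prove that both series converge for all $a$ and $\xi$. The structure function is
\begin{equation}\label{final}
g_1^S=\frac{\langle e_q^2\rangle}{2}\,C_{comb}\otimes f,\qquad
\frac{\partial f}{\partial\ln Q^2}=\Delta P_{comb}\otimes f .
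\end{equation}
The non-singlet $g_1$ has the same form, with the non-singlet kernels.

Here $a=\alpha_s(Q^2)/2\pi$ is the running $\overline{\rm MS}$ coupling. The renormalization group requires this argument, and the $\beta$-function contributes to the kernels only beyond DLA. The operator $1-\partial_\xi$ corresponds to the factor $1-\omega$, a prescription taken from Ref.~\cite{bv}. It does not change the double logarithms, and it makes the first moment of each added term vanish.

Consequently, Eqs.~(\ref{comb},\ref{final}) are exact through NNLO at every $x$ and contain all double logarithms. The added terms vanish at least as $(1-x)^4$ at $x\to1$, and order by order they leave the Bjorken sum rule unchanged.

\section{Summary and outlook}

We have traced the disagreement between the two resummations for $g_1$ to the region (\ref{region}), which the dipole equations omit. Including it amounts to replacing Eq.~(\ref{eold}) by Eq.~(\ref{enew}). After that the dipole equations give the BER anomalous dimensions, and hence the BER intercept, for every $n_f/N$. We have also obtained the singlet $\overline{\rm MS}$ splitting and coefficient functions in DLA to all orders. This leads to Eqs.~(\ref{comb},\ref{final}), which improve the large-$Q^2$ expressions of Ref.~\cite{egt} by using the exact octet amplitudes, NNLO accuracy and one scheme throughout.

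We took from the literature the IREE (\ref{berh},\ref{berv}) and the single-emission kernels in Eq.~(\ref{dip}). Eqs.~(\ref{enew}) and (\ref{dir}) were derived by the usual power counting of DLA, and the subsequent steps are exact. The dipole calculation confirms the IREE at large $N$ and $n_f$, while the singlet terms suppressed by $1/N^2$ rest on the IREE alone. We know of no direct calculation of the four-loop singlet terms (\ref{g4},\ref{c4}), so they remain predictions.

We have not treated $Q^2\lesssim1$~GeV$^2$, for which Ref.~\cite{egt} proposes a model-dependent shift of $Q^2$. Nor have we summed the sub-leading logarithms, which can be numerically important at accessible $x$~\cite{bv,mvv}. For the dipole approach, Eq.~(\ref{enew}) provides the starting point for such an extension.

\appendix

\section{Expansion to four loops}

We write $M=M_0$ and $B_k=M_8(M_8-C_A)^{k-1}G_0$, and put $\omega=1$ after differentiating. Eq.~(\ref{rec1}) gives
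\begin{equation}
v_1G_0=B_1,\qquad v_2G_0=\frac{B_2}{1-\epsilon},\qquad
v_3G_0=\frac{2B_3-C_AB_2/(1-\epsilon)}{(1-\epsilon)(1-2\epsilon)},
\end{equation}
and therefore
\begin{equation}
h_2=\frac{K_2}{1-\epsilon},\qquad h_3=\frac{K_3}{(1-\epsilon)(1-2\epsilon)},\qquad
h_4=K_4+\epsilon\,(6K_4+4C_AB_2-K_2^2)+O(\epsilon^2).
\end{equation}
Here
\begin{equation}
K_2=M^2-4B_1,\qquad K_3=\{M,K_2\}-4B_2,\qquad K_4=\{M,K_3\}+K_2^2-8B_3+4C_AB_2 .
\end{equation}
Let $J=[M,K_2]$. Eq.~(\ref{rec2}) gives $R_1=0$ and $R_2=K_2/[2(1-\epsilon)]$. The next steps are
\begin{eqnarray}
\Phi_3&=&h_3+\frac{J}{2(1-\epsilon)},\qquad
R_3=K_3+\frac J6+\epsilon\Big(\frac73K_3+\frac J6\Big)+O(\epsilon^2),\nonumber\\
\Phi_4&=&h_4+[M,R_3]+\frac{\epsilon K_2^2}{2(1-\epsilon)^2},\nonumber\\
R_4(0)&=&\frac32K_4+C_AB_2-\frac18K_2^2+\frac7{12}[M,K_3]+\frac1{24}[M,J].
\end{eqnarray}
Setting $\epsilon=0$ in $\Phi_3$ and $\Phi_4$ gives Eq.~(\ref{comm}).

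The off-diagonal entries of $K_n$ have the form $K_n^{qg}=-n_f\kappa_n$ and $K_n^{gq}=2C_F\kappa_n$. From Eq.~(\ref{mat}) we find
\begin{eqnarray}
K_2^{qq}&=&-3C_F^2+2C_FC_A-2C_Fn_f,\qquad K_2^{gg}=8C_A^2-2C_Fn_f,\nonumber\\
\kappa_2&=&C_F+2C_A,\qquad \kappa_3=15C_A^2+6C_FC_A-2C_F^2-4C_Fn_f,\nonumber\\
\kappa_4&=&128C_A^3+54C_FC_A^2+2C_F^2C_A-15C_F^3+n_f(4C_A^2-54C_FC_A-20C_F^2),\nonumber\\
K_4^{qq}&=&-19C_F^4+44C_F^3C_A-40C_F^2C_A^2+12C_FC_A^3\nonumber\\
&&+\,n_f(2C_F^3-44C_F^2C_A-74C_FC_A^2)+20C_F^2n_f^2,\nonumber\\
K_4^{gg}&=&504C_A^4+n_f(20C_A^3-288C_FC_A^2-64C_F^2C_A+6C_F^3)+20C_F^2n_f^2 .
\end{eqnarray}
The diagonal entries of $K_3$ are those of $\gamma_3$. The commutators are
\begin{equation}
[M,K_n]=-\sigma_n\begin{pmatrix}0&n_f\\2C_F&0\end{pmatrix},\qquad
[M,J]=\sigma_2\begin{pmatrix}4C_Fn_f&-n_f(C_F-4C_A)\\2C_F(C_F-4C_A)&-4C_Fn_f\end{pmatrix},
\end{equation}
where $\sigma_n=(C_F-4C_A)\kappa_n+K_n^{gg}-K_n^{qq}$. Explicitly,
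\begin{equation}
\sigma_2=4C_F(C_F-C_A),\qquad
\sigma_3=(C_F-C_A)(8C_F^2+10C_FC_A+4C_A^2-2n_fC_A).
\end{equation}
Substitution into Eqs.~(\ref{comm}) and (\ref{rec3}) gives the expressions of Sect.~VII.

\section{Convergence of the series in Eq.~(\ref{comb})}

Fix an order $l$ and a submultiplicative matrix norm. For $n\le l$ consider the domain
\begin{equation}
|\epsilon|\le\frac1{4l},\qquad |\omega-1|\le\frac14\Big(1-\frac nl\Big).
\end{equation}
Let $\|v_n\|$ be the maximum of the norm over this domain. For $h_n$, $\Phi_n$ and $R_n$ we take the maximum over $\epsilon$ at $\omega=1$.

The denominators in Eq.~(\ref{rec1}) are at least $1/2$ in modulus. The Cauchy estimate bounds $\partial_\omega v_{n-1}$ on the $n$-th domain by $4l\,\|v_{n-1}\|$. The maximum principle applied to Eq.~(\ref{rec2}) gives $\|\gamma_n\|\le\|\Phi_n\|$ and $\|R_n\|\le8l\,\|\Phi_n\|$. Induction in $n$ then yields
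\begin{equation}
\|v_n\|\le l^{n-1}V_n,\qquad \|h_n\|\le l^{n-1}W_n,\qquad \|\Phi_n\|\le l^{n-1}S_n .
\end{equation}
Here $V_n,W_n,S_n$ are the Taylor coefficients of the functions which vanish at $z=0$ and obey
\begin{eqnarray}
V&=&2\big(z\|M_8\|+4C_AzV+V^2\big),\nonumber\\
W&=&2\big(z\|M_0\|+4\|G_0\|zV+W^2\big),\\
S&=&W+8S(W+S).\nonumber
\end{eqnarray}
These functions do not depend on $l$, and by the implicit function theorem they are analytic at $z=0$.

By Eq.~(\ref{main}), $\|c_l\|$ is at most $l^l$ times the $l$-th coefficient of $(1+8S)/(1-S)$. Taking $n=l$, we conclude that
\begin{equation}
\|\gamma_l\|,\ \|c_l\|\le(b\,l)^l ,
\end{equation}
with a constant $b$ independent of $l$. The $l$-th root of $(b\,l)^l/(2l-2)!$ tends to zero. Therefore both series in Eq.~(\ref{comb}) converge for all $a$ and $\xi$.

\end{document}
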